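\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bn}{\bar\nu}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the Dry Ten Martini theorem]{A short proof of the Dry Ten Martini theorem for $C^2$ cosine-type quasiperiodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge, Wang and Xu proved that all spectral gaps are open for quasiperiodic Schr\"odinger operators with a $C^2$ cosine-type potential, a Diophantine frequency and large coupling. We give a short, self-contained proof of this theorem. It works at one energy and one coupling constant, and uses only Schur complements, Sylvester's law of inertia and the convexity of one determinant.
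\end{abstract}
\maketitle

\section{Introduction}

Let $\T=\R/\Z$. A potential $v\in C^2(\T,\R)$, a coupling constant $\lambda>0$, an irrational frequency $\alpha$ and a phase $x\in\T$ determine the operator
\begin{equation}\label{op}
(H_{\alpha,\lambda v,x}u)_n=u_{n+1}+u_{n-1}+\lambda v(x+n\alpha)u_n
\end{equation}
on $\ell^2(\Z)$. Its integrated density of states (IDS) is
\begin{equation}\label{ids}
N(E)=\lim_{n\to\infty}\frac1n\,\#\{\text{eigenvalues of }H_{\alpha,\lambda v,x}|_{[1,n]}\text{ less than }E\}.
\end{equation}
We use the following classical facts \cite{AS,DS}. The limit exists for all $E$ and $x$ and does not depend on $x$. The function $N$ is continuous and nondecreasing, with range $[0,1]$. For every $x$, the spectrum is the support of $dN$.

By the Gap-Labelling Theorem \cite{JM}, the value of $N$ on a bounded gap of the spectrum is a fractional part $\{k\alpha\}$ with $k\in\Z\setminus\{0\}$. ``The Dry Ten Martini Problem'' asks whether each of these values is taken on a gap. ``The Ten Martini Problem'' asks only for Cantor spectrum. Both were posed for the almost Mathieu operator; see \cite{Puig,AJ} for the Cantor property and \cite{AYZ,BF} for the dry version. For analytic potentials, the gaps are now known to be open at noncritical type I energies \cite{LXZ,Ge}, whereas without the type I condition infinitely many of them can collapse \cite{LWWZ}. The proofs of these results depend on analyticity.

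In finite smoothness, the standard model is that of Sinai \cite{Sinai}. A function $v\in C^2(\T,\R)$ is of \emph{cosine type} if
\begin{itemize}
\item it has exactly two critical points, a minimum $x_1$ and a maximum $x_2$;
\item $v''(x_1)\ne0$ and $v''(x_2)\neq0$.
\end{itemize}
For such $v$, at large coupling and Diophantine frequency, Cantor spectrum goes back to \cite{Sinai}, with later proofs by Wang and Zhang \cite{WZ2} and by Forman and VandenBoom \cite{FV}. The dry version is due to Ge, Wang and Xu \cite{GWX}. The aim of this paper is a simpler proof of their theorem.

Put $\|t\|_\T=\dist(t,\Z)$. We write $\alpha\in DC_{\tau,\gamma}$ if
\begin{equation}\label{dc}
\|q\alpha\|_\T\ge\gamma|q|^{1-\tau}\qquad\text{for all }q\in\Z\setminus\{0\},
\end{equation}
and $DC=\bigcup_{\tau>2,\gamma>0}DC_{\tau,\gamma}$.

\begin{theorem}[{\cite[Theorem 1]{GWX}}]\label{main}
For every $\alpha\in DC$ and every $C^2$ cosine-type $v$ there is $\lambda_0=\lambda_0(\alpha,v)$ with the following property. For all $\lambda\ge\lambda_0$, $x\in\T$ and $k\in\Z\setminus\{0\}$, the spectrum of $H_{\alpha,\lambda v,x}$ has a nonempty open gap on which $N=\{k\alpha\}$.
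\end{theorem}

\begin{remark}
Our $\lambda_0$ depends on $\alpha$ only through $\tau$ and $\gamma$. The paper \cite{GWX} also estimates the lengths of the gaps, and proves homogeneity of the spectrum and absolute continuity of the IDS. We do not treat these further results.
\end{remark}

The only earlier proof known to us is the one in \cite{GWX}. It refines the induction of \cite{WZ1} for the angle between the contracting directions of transfer matrices. That angle is followed in phase and energy through its resonant and nonresonant shapes. The edges of each gap are then constructed and its length is estimated. Finally the gap is continued to $\lambda=\infty$, where its label is computed. The proof below needs no transfer matrices, no derivatives in the energy, no estimates of gaps and no continuation in $\lambda$. Its induction has a single shape. Apart from the facts listed after \eqref{ids}, it takes nothing from the spectral theory of \eqref{op}.

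Several of the ideas have earlier sources. That a resonance between two critical points opens a gap is Sinai's idea. The closest precedent for our induction is the work of Bourgain \cite{Bou} and of Cao, Shi and Zhang \cite{CSZ} on Green's functions for the cosine potential. There, at fixed energy, one takes Schur complements onto clusters that may double at each scale, and compares their determinants with quadratic polynomials by complex analysis. Here convexity replaces the complex analysis. That a gap label allows only finitely many resonances is familiar from Eliasson's theory \cite{El}. Our last step rests on the simplicity of eigenvalues in one dimension, as do arguments in \cite{FSW,Puig,FV}. Finally, the identity between the IDS and the distance of the critical points is a result of \cite{GWX}, where it is deduced from Theorem \ref{main}. We prove a finite-scale form of it directly, by counting negative eigenvalues, and deduce Theorem \ref{main} from that.

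\section{Main Strategy}

Fix $\alpha\in DC_{\tau,\gamma}$, a cosine-type $v$, a coupling $\lambda\ge1$ and an energy $E$ with $0<N(E)<1$. Then $|E|\le\lambda\|v\|_\infty+2$. Set
\[
J(x)=\lambda^{-1}(H_{\alpha,\lambda v,x}-E),\qquad e=E/\lambda,\qquad K=8+2\max_{0\le i\le2}\|v^{(i)}\|_\infty .
\]
Thus $\|J(x)\|\le K$.

Let $X$ be a bounded real symmetric operator on $\ell^2(\Omega)$, where $\Omega\subset\Z$. For $S\subset\Omega$, write $X_S$ for its restriction to $S$, and put $S^c=\Omega\setminus S$. If $X_{S^c}$ has a bounded inverse, we say that the \emph{Schur complement}
\[
X^S=X_S-X_{S,S^c}(X_{S^c})^{-1}X_{S^c,S}
\]
\emph{exists}. In particular $X^\Omega=X$. Let $\nu$ denote the number of negative eigenvalues of a finite symmetric matrix, and put
\[
\bn(X)=\lim_{n\to\infty}\frac1n\,\nu(X_{\Omega\cap[1,n]})
\]
when the limit exists. By \eqref{ids}, $\bn(J(x)-\delta)=N(E+\lambda\delta)$ for all real $\delta$. A subset of $\Z$ has \emph{bounded gaps} if it meets every interval of some fixed length.

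\begin{definition}\label{lock}
The energy $E$ is \emph{locked} if there is a finite nonempty set $B\subset\Z$ such that, for every $\eta>0$, one can find
\begin{itemize}
\item a set $T\subset\Z$ with bounded gaps, whose points are more than $\diam B$ apart, and which has a density $\theta=\lim_n\frac1n\#(T\cap[1,n])$;
\item a real symmetric $B\times B$ matrix $M_*$ with $\|M_*\|\le K$, and an integer $0\le p\le\#B$,
\end{itemize}
for which $J(0)^{T+B}$ exists and
\[
\Big\|J(0)^{T+B}-\bigoplus_{n\in T}M_*\Big\|\le\eta,\qquad \bn\big(J(0)^{T+B}\big)=p\,\theta .
\]
Here and below, the summand with index $n$ acts on the \emph{block} $n+B$.
\end{definition}

The proof has two steps.

\textit{\textbf{Step 1:}} A gap label locks the energy.

\begin{theorem}\label{label}
There is $\lambda_0=\lambda_0(v,\tau,\gamma)$ such that, if $\lambda\ge\lambda_0$ and $N(E)=\{k\alpha\}$ for some $k\in\Z\setminus\{0\}$, then $E$ is locked.
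\end{theorem}

\textit{\textbf{Step 2:}} A locked energy lies in the closure of a gap.

\begin{theorem}\label{gap}
If $E$ is locked, then $N(E')=N(E)$ for some $E'\ne E$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Given $k\neq0$, use the continuity of $N$ to choose $E$ with $N(E)=\{k\alpha\}$. By Theorems \ref{label} and \ref{gap} and monotonicity, $N=\{k\alpha\}$ on a nonempty open interval. This interval does not meet the support of $dN$, which is the spectrum for every $x$.
\end{proof}

Section \ref{s:schur} collects the linear algebra. Section \ref{s:ind} states the Induction Theorem. Theorems \ref{label} and \ref{gap} are proved in Section \ref{s:proofs}, and the Induction Theorem in Section \ref{s:step}.

\section{Schur Complements of Tridiagonal Operators}\label{s:schur}

Gaussian elimination can be done in stages: if $S_+\subset S$, and $X^S$ and $(X^S)^{S_+}$ exist, then $X^{S_+}$ exists and
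\begin{equation}\label{quot}
X^{S_+}=(X^S)^{S_+}.
\end{equation}
An operator on $\ell^2(\Omega)$ is \emph{tridiagonal} if its nonzero off-diagonal entries join consecutive points of $\Omega$.

\begin{lemma}\label{schur}
Suppose that $X$ is tridiagonal, $S\subset\Omega$ has bounded gaps, and $X^S$ exists. Then $X^S$ is tridiagonal and
\begin{equation}\label{add}
\bn(X)=\bn(X_{S^c})+\bn(X^S),
\end{equation}
where the existence of two of the limits implies that of the third. If $X=J(x)$ and $n<n+h$ are consecutive points of $S$, then
\begin{equation}\label{hop}
|X^S(n,n+h)|\ge(\lambda K)^{-h}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $X_{S^c}$ is a direct sum of finite matrices, one for each gap of $S$. Each is coupled only to the two points of $S$ that bound the gap. Hence $X^S$ is tridiagonal.

Let $\Lambda=\Omega\cap[n_1,n_2]$ with $n_1,n_2\in S$. Block elimination and Sylvester's law of inertia give Haynsworth's formula \cite{Hay}:
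\[
\nu(X_\Lambda)=\nu(X_{\Lambda\setminus S})+\nu\big((X_\Lambda)^{\Lambda\cap S}\big).
\]
The last matrix differs from $(X^S)_{\Lambda\cap S}$ only in its first and last diagonal entries. Changing a diagonal entry, or deleting a site, changes $\nu$ by at most one. Since $S$ has bounded gaps, \eqref{add} follows.

For $X=J(x)$, Cramer's rule gives $|X^S(n,n+h)|=\lambda^{-h}/|\det X_{[n+1,n+h-1]}|$, where an empty determinant equals $1$. This implies \eqref{hop}.
\end{proof}

For a scalar, matrix or operator function that is $C^2$ near $x$, put
\[
|X|_x=\max\{\|X(x)\|,\|X'(x)\|,\|X''(x)\|\}.
\]
On a direct sum, this is the supremum over the summands. By Leibniz' rule,
\begin{equation}\label{leib}
|XY|_x\le4|X|_x|Y|_x,\qquad |X^{-1}|_x\le3K^2g^3,
\end{equation}
where the second bound assumes $|X|_x\le K$, $\|X(x)^{-1}\|\le g$ and $g\ge1$. For $d\times d$ matrices with $|X|_x,|Y|_x\le K$ we also have
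\begin{equation}\label{det}
\begin{gathered}
|\det X|_x\le d^2K^d,\qquad |\det X-\det Y|_x\le d^3K^d\,|X-Y|_x,\\
\|X(x)^{-1}\|\le K^d/|\det X(x)|.
\end{gathered}
\end{equation}
The first two bounds follow from multilinearity in the columns and Hadamard's inequality. The third holds because $|\det X|$ is the product of the singular values.

\section{The Induction Theorem}\label{s:ind}

\subsection{Models}
Fix an integer $a\ge\tau+1$ and put $A=(a+1)^2\ge25$. For $I=[c-r,c+r]$, write $tI=[c-tr,c+tr]$. Short intervals are identified with arcs of $\T$, and $\equiv$ means equality modulo $1$. A set $T\subset\Z$ is \emph{admissible for $(I,x)$} if
\[
\{n:x+n\alpha\in I\}\subset T\subset\{n:x+n\alpha\in3I\}.
\]
The room between $I$ and $3I$ lets us move $x$ without changing $T$. Derivatives in $x$ are always taken with the index sets held fixed.

\begin{definition}\label{model}
A \emph{model of radius $r$} consists of an interval $I$ of length $2r$, a set $B\subset\Z$ with $0\in B$ and $d=\#B$, a real symmetric $B\times B$ matrix function $M$ that is $C^2$ near $3I$, and integers $p$ and $m$, with the following properties.
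\begin{itemize}
\item[(M1)] \emph{Size.} We have $B\subset[-r^{-a},r^{-a}]$, $|m|\le r^{-a}$, $d^3K^d\le r^{-1}$, and $|M|_x\le K-r$ on $3I$. The arcs $3I+b\alpha$, $b\in B$, are pairwise disjoint.
\item[(M2)] \emph{Shape.} One of the two functions $f=\pm\det M$ satisfies
\[
f''\ge r\ \text{ on }3I,\qquad f\ge r^4\ \text{ on }3I\setminus\tfrac12I .
\]
Moreover, $\nu(M)=p$ on $3I\setminus\frac12I$.
\item[(M3)] \emph{Approximation.} For every $x\in\T$ and every $T$ admissible for $(I,x)$, the operator $J(x)^{T+B}$ exists and
\[
\Big|J^{T+B}-\bigoplus_{n\in T}M(\cdot+n\alpha)\Big|_x\le r^{40A}.
\]
\item[(M4)] \emph{Count.} For $T=\{n:n\alpha\in2I\}$, the number $\xi=\bn(J(0)^{T+B})-p|2I|$ exists, and
\[
N(E)\equiv m\alpha+\xi .
\]
\end{itemize}
\end{definition}

The blocks $n+B$ in (M3) may interlace, but they are disjoint by (M1). In (M4) the set $T+B$ has density $d|2I|$, and $0\le p\le d$. Therefore
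\begin{equation}\label{xi}
|\xi|\le d|2I|=4dr .
\end{equation}

\begin{theorem}[The Induction Theorem]\label{ind}
There is $\lambda_0=\lambda_0(v,\tau,\gamma)$ such that, for $\lambda\ge\lambda_0$ and $0<N(E)<1$, there is a sequence of models whose radii tend to $0$. Each model and its successor, marked by the subscript $+$, are related as follows.
\begin{enumerate}
\item $B_+=B\cup(B+j)$ and $m_+=m\pm j$ for some $j\in\Z$.
\item If $N(E)\equiv k\alpha$ for an integer $k$ with $|k|\le r^{-a}$, then $m_+=k$.
\end{enumerate}
\end{theorem}

\subsection{Some remarks on the induction}
By (M2), $\det M$ has at most two zeros. If they are close, or absent, we only shrink $I$. If they are far apart, we move one next to the other by a multiple $j\alpha$ and join their blocks. The new determinant is essentially the product of a decreasing and an increasing function, both small, so it again satisfies (M2). We join the blocks \emph{whether or not there is a resonance}. This is why one shape suffices.

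The size $d$ at most doubles while $r$ is raised to a large power, so crude determinant bounds are enough. The induction uses no lower bound on the coupling between the joined blocks. Such a bound is needed only once, in Theorem \ref{gap}, when $B$ has stopped changing.

\section{Proof of Theorems \ref{label} and \ref{gap}}\label{s:proofs}

\subsection{Proof of Theorem \ref{label}}
Take the models of Theorem \ref{ind}. By (2), all but finitely many of them have $m=k$. By (1), from then on $j=0$, so $B$ no longer changes. For these models (M4) shows that $\xi$ is an integer, and \eqref{xi} gives $\xi=0$ once $r$ is small.

Let $T=\{n:n\alpha\in2I\}$, and let $M_*$ be the value of $M$ at the center of $I$. The set $T$ has bounded gaps and density $\theta=|2I|$. For small $r$ its points are more than $\diam B$ apart, since $\alpha$ is irrational. By (M1) and (M3),
\[
\Big\|J(0)^{T+B}-\bigoplus_{n\in T}M_*\Big\|\le2Kr+r^{40A},
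\]
which tends to $0$. Finally, $\xi=0$ says that $\bn(J(0)^{T+B})=p\theta$. \qed

\subsection{Proof of Theorem \ref{gap}}
Write $J=J(0)$. Let $B$ be as in Definition \ref{lock}, and let $d=\#B$. Consider the real symmetric tridiagonal $d\times d$ matrices of norm at most $K+1$ whose entries next to the diagonal have modulus at least $(\lambda K)^{-\diam B}$. They form a compact set. Each has simple spectrum, since an eigenvector is determined by its first coordinate. So there is $\kappa\in(0,1)$ such that the eigenvalues of every such matrix are at least $\kappa$ apart.

Apply Definition \ref{lock} with $\eta=\kappa/5$, and put $S=T+B$. Let $Y$ be the restriction of $J^S$ to one block. A block consists of consecutive points of $S$, so by Lemma \ref{schur} the matrix $Y$ lies in the above set. Also $\|Y-M_*\|\le\eta$, and hence
\[
\Big\|J^S-\bigoplus_{n\in T}Y\Big\|\le2\eta .
\]
Let $\mu_1<\dots<\mu_d$ be the eigenvalues of $Y$, and put $\mu_0=-\infty$ and $\mu_{d+1}=+\infty$. Choose $\mu\ne0$ in the nonempty interval $(\mu_p+2\eta,\mu_{p+1}-2\eta)$. By the min-max principle, the restriction of $J^S-\mu$ to any finite union of blocks has exactly $p$ negative eigenvalues per block. Therefore
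\begin{equation}\label{flat}
\bn(J^S-\mu)=p\theta=\bn(J^S).
\end{equation}

Choose $\delta\ne0$ with the sign of $\mu$, so small that $|\delta|\,\|(J_{S^c})^{-1}\|<1$ and $\|(J-\delta)^S-J^S\|\le|\mu|$. Subtracting $\delta$ does not change $\nu$ on any finite summand of $J_{S^c}$. So \eqref{add} and \eqref{flat} give
\[
N(E+\lambda\delta)-N(E)=\bn\big((J-\delta)^S\big)-\bn(J^S-\mu).
\]
If $\delta>0$, then $(J-\delta)^S\ge J^S-\mu$, and the right side is at most $0$. If $\delta<0$, then $(J-\delta)^S\le J^S-\mu$, and the right side is at least $0$. Since $N$ is nondecreasing, $N(E+\lambda\delta)=N(E)$ in both cases. \qed

\section{Proof of Theorem \ref{ind}}\label{s:step}

Let $r_0=r_0(v,\tau,\gamma)>0$ be small, put $\lambda_0=2r_0^{-40A}$, and let $\lambda\ge\lambda_0$. For $0<r\le r_0$ we write
\[
\rho=r^A,\qquad L=r^{-a-1}.
\]
The smallness of $r_0$ serves only to absorb constants that depend on $v$, $\tau$ and $\gamma$. We need two consequences of \eqref{dc}.
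\begin{itemize}
\item[(D1)] If $0<|h|\le2L$, then $\|h\alpha\|_\T>\rho/r$.
\item[(D2)] If $0<t\le r_0$ and $x\in\T$, then every closed arc of length $t/2$ contains a point $x+n\alpha$ with $0\le n\le t^{-a}/2$.
\end{itemize}
For (D1), note that $\gamma(2L)^{-a}>r^{a^2+2a}=\rho/r$. For (D2), Dirichlet's theorem gives $1\le q\le2/t$ with $\|q\alpha\|_\T\le t/2$. One of the points $x+iq\alpha$ with $0\le i\le\|q\alpha\|_\T^{-1}$ lies in the arc, and $iq\le\gamma^{-1}(2/t)^\tau\le t^{-a}/2$.

\subsection{The starting data and the critical points}
We start from $r=r_0$, $B=\{0\}$, $M=v-e$ and $m=0$, with $I$, $2I$ and $3I$ all standing for the whole circle. Put
\[
(f,p)=\begin{cases}(v-e,\,0)&\text{if }e\le\frac12(\min v+\max v),\\ (e-v,\,1)&\text{otherwise.}\end{cases}
\]
We regard the circle as an interval of length $1$ by cutting it at the maximum point of $f$. The only admissible set is $\Z$. Properties (M1), (M3) and (M4) hold, since $2/\lambda\le r_0^{40A}$ and $\xi=N(E)-p$. Property (M2) will be used only through the next lemma, which also covers the starting data.

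\begin{lemma}\label{crit}
For the starting data, and for every model of radius $r\le r_0$, there are a sign $s=\pm1$ and points $y\le z$ with $[y-r/2,z+r/2]\subset I$ such that:
\begin{itemize}
\item[(i)] $|f(x)|\ge r^4\dist(x,\{y,z\})^2$ on $3I$, and on $3I\setminus[y,z]$ we have $f>0$ and $\nu(M)=p$;
\item[(ii)] if $z-y\le r$, then $f''\ge r$ on $[y-r,y+r]$;
\item[(iii)] if $y<z$, then $f(y)=f(z)=0$, both $-f'(y)$ and $f'(z)$ are at least $r(z-y)/2$, and $\nu(M)=p+s$ on $(y,z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a model. If $f\ge0$ on $\frac12I$, let $y=z$ be the point where $f$ attains its minimum over $\frac12I$. Then $f(x)\ge\frac r2(x-y)^2$ on $\frac12I$. Otherwise $f$ has exactly two zeros $y<z$, both in $\frac12I$, and $f(x)=\frac12f''(\zeta_x)(x-y)(x-z)$ for some $\zeta_x\in3I$. Together with (M2), this gives all the assertions about $f$.

For the starting data, let $x_0$ be the minimum point of $f$. Let $[y,z]=\{f\le0\}$, or $y=z=x_0$ if this set is empty. Below, $c$ denotes positive constants depending only on $v$. Since $\max f\ge\frac12(\max v-\min v)$, the interval $[y,z]$ is at distance at least $c$ from the maximum point. The cosine-type condition gives
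\begin{equation}\label{morse}
|f'(x)|\ge c\dist(x,\{x_1,x_2\}+\Z).
\end{equation}
By integration, $|f(x)-f(\tilde x)|\ge c|x-\tilde x|^2$ on each of the two intervals of monotonicity. This gives the bound in (i). Part (ii) follows from $x_0\in[y,z]$, $f''(x_0)\ge c$ and the continuity of $v''$. If $y<z$, then
\[
c|w-x_0|^2\le-f(x_0)\le K|w-x_0|^2\qquad\text{for }w\in\{y,z\}.
\]
So $|y-x_0|$ and $|z-x_0|$ are both at least $c(z-y)$, and \eqref{morse} gives the slopes in (iii).

In both situations, $\nu(M)$ is locally constant where $f\ne0$, so it equals $p$ outside $[y,z]$. If $y<z$, then $\det M$ has a simple zero at $y$. Its derivative there is nonzero, so the adjugate of $M(y)$ is nonzero and $\ker M(y)$ is one-dimensional. As $\det M$ changes sign at $y$, the number $\nu(M)$ changes by exactly one. This defines $s$. If $y=z$, put $s=1$.
\end{proof}

Now suppose that we are given the starting data or a model of radius $r\le r_0$. We construct a model of radius $r_+\le\rho$ that satisfies (1) and (2). Iterating the construction proves Theorem \ref{ind}.

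\subsection{The new interval and the new block}
Choose $r_+$ and $j$ as follows.

\smallskip
\noindent\textbf{Case 1:} $z-y\le\rho/4$. Put $r_+=\rho$ and $j=0$.

\noindent\textbf{Case 2:} $z-y>\rho/4$, and $\|y+j\alpha-z\|_\T\le\rho^3/4$ for some $|j|\le L$. Take this $j$ and put $r_+=\rho^3$.

\noindent\textbf{Case 3:} $z-y>\rho/4$, and
\begin{equation}\label{nonres}
\|y+h\alpha-z\|_\T>\rho^3/4\qquad\text{for all }|h|\le L .
\end{equation}
Put $r_+=\rho^4$, and use (D2) to choose $0\le j\le r_+^{-a}/2$ with $\|y+j\alpha-z\|_\T\le r_+/4$.
\smallskip

In every case there is a real number $\ell\equiv j\alpha$ with
\begin{equation}\label{ell}
|y+\ell-z|\le r_+/4,
\end{equation}
and $\ell=0$ in Case 1. Define
\[
I_+=[y-r_+,y+r_+],\qquad B_+=B\cup(B+j),\qquad m_+=m+sj .
\]
This gives (1). The intervals $3I_+$ and $3I_++\ell$ lie in the interior of $I$, and they are disjoint in Cases 2 and 3. So the arcs $3I_++b\alpha$, $b\in B_+$, are pairwise disjoint, and $B\cap(B+j)=\emptyset$ in Cases 2 and 3. Moreover,
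\begin{equation}\label{size}
r^{-a}+|j|\le r_+^{-a},\qquad d_+^3K^{d_+}\le8r^{-2}\le\rho^{-1}\le r_+^{-1}.
\end{equation}
This proves the new (M1), except for the bound on $M_+$. The matrix $M_+$ will be a small perturbation of
\[
M_0(x)=\begin{cases}M(x)&\text{in Case 1},\\ M(x)\oplus M(x+\ell)&\text{in Cases 2 and 3.}\end{cases}
\]

\subsection{Elimination: proof of (M3)}\label{elim}
Let $x\in\T$. Let $T_+$ be admissible for $(I_+,x)$, and let $T$ be any set admissible for $(I,x)$. Put
\[
U=T_+\cup(T_++j)\subset T,\qquad S=T+B,\qquad S_+=T_++B_+=U+B .
\]
By (M3), $J^S=D+W$, where $D=\bigoplus_{n\in T}M(\cdot+n\alpha)$ and $|W|_x\le\rho^{40}$.

If $n\in T\setminus U$, then $x+n\alpha$ lies outside $I_+\cup(I_++\ell)$. By \eqref{ell} and Lemma \ref{crit}(i), $|f(x+n\alpha)|\ge r^4r_+^2/4\ge\rho^9$. So $\|M(x+n\alpha)^{-1}\|\le\rho^{-10}$ by \eqref{det}. Let $G$ be the inverse of $D_{S\setminus S_+}$, extended by zero to $S$. By \eqref{leib},
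\begin{equation}\label{GW}
|G|_x\le\rho^{-31},\qquad |W(GW)^i|_x\le\rho^{40}(16\rho^9)^i\le\rho^{40+i}.
\end{equation}
Hence $(J^S)_{S\setminus S_+}$ can be inverted by a Neumann series, which converges in $C^2$ near $x$. By \eqref{quot}, $J^{S_+}$ exists and
\begin{equation}\label{series}
J^{S_+}=\Big(D+\sum_{i\ge0}W(-GW)^i\Big)_{S_+}.
\end{equation}
The left side does not depend on the choice of $T$. Put
\[
R=160A,\qquad F=D+\sum_{0\le i<R}W(-GW)^i .
\]
Then
\begin{equation}\label{tail}
|J^{S_+}-F_{S_+}|_x\le2\rho^{40+R}\le\tfrac13r_+^{40A}.
\end{equation}

We examine the rows of $J^{S_+}$ in one new block $n+B_+$, $n\in T_+$. Replacing $(x,T_+)$ by $(x+n\alpha,T_+-n)$, we may assume that $n=0$, so that $x\in3I_+$. We then choose
\[
T=\{n:y+n\alpha\in2I\},
\]
which is admissible whenever $|x-y|\le r$. With this choice, $D$ and $W$ are fixed $C^2$ functions near $3I_+$. Only $G$ still depends on $T_+$.

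\smallskip
\noindent\textbf{Claim.} The only points of $U$ within distance $L$ of $\{0,j\}$ are $0$ and $j$.
\smallskip

Any other point of $U$ is $h$ or $h+j$ with $h\in T_+\setminus\{0\}$. So we must show that $|h|>L$ and $|j\pm h|>L$. Since $\|h\alpha\|_\T\le6r_+\le\rho/r$, (D1) gives $|h|>2L$. This suffices in Cases 1 and 2, where $|j|\le L$. In Case 3 we have $\|y+(j\pm h)\alpha-z\|_\T\le7\rho^4$, so $|j\pm h|>L$ by \eqref{nonres}. This proves the claim.

By (D2), consecutive points of $S$ are at most $r^{-a}$ apart. Also $J^S$ is tridiagonal and $\diam B\le2r^{-a}$. So $D$, $W$ and $G$ only join sites at distance at most $2r^{-a}$. Each term of $F$ has fewer than $2R$ factors. Therefore the rows of $F$ indexed by $B_+$ involve only those old blocks $n+B$ for which
\[
\dist(n,\{0,j\})\le(4R+2)r^{-a}\le L .
\]
By the claim, all these blocks other than $B$ and $j+B$ lie outside $S_+$, whatever $T_+$ is. This has two consequences. First, $F$ has no entries joining $B_+$ to $S_+\setminus B_+$. Second, the symmetric matrix
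\[
M_+:=F_{B_+}
\]
is given by one formula, independent of $T_+$. Every $x\in3I_+$ has an admissible $T_+$ containing $0$, so this formula defines a $C^2$ function near $3I_+$. Since $D_{B_+}=M_0$, \eqref{GW} gives
\begin{equation}\label{close}
|M_+-M_0|_x\le2\rho^{40}\qquad\text{on }3I_+ .
\end{equation}
In particular $|M_+|_x\le K-r+2\rho^{40}\le K-r_+$, which completes (M1).

Return to arbitrary $x$ and $T_+$, and put $W_+=J^{S_+}-\bigoplus_{n\in T_+}M_+(\cdot+n\alpha)$. By \eqref{tail} and the two consequences above, each diagonal block of $W_+$, and each entry joining two different blocks, has $|\cdot|_x\le\frac13r_+^{40A}$. Entries of the second kind are entries of the tridiagonal operator $J^{S_+}$, so they lie on two diagonals. Hence $|W_+|_x\le r_+^{40A}$, which is (M3).

\subsection{Convexity: proof of (M2)}
Put
\[
(f_0,p_+)=\begin{cases}(f,\ p)&\text{in Case 1},\\ \big(-f(\cdot)f(\cdot+\ell),\ 2p+s\big)&\text{in Cases 2 and 3,}\end{cases}
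\]
so that $f_0=\pm\det M_0$. We first show that
\begin{equation}\label{shape}
f_0''\ge2r_+\ \text{ on }3I_+,\qquad f_0\ge2r_+^4\ \text{ and }\ \nu(M_0)=p_+\ \text{ on }3I_+\setminus\tfrac12I_+ .
\end{equation}
By \eqref{ell}, for $x\in3I_+\setminus\frac12I_+$ the numbers $x-y$ and $x+\ell-z$ have the same sign and have modulus at least $r_+/4$. In Case 1, \eqref{shape} now follows from Lemma \ref{crit}(i) and (ii), since $r^4r_+^2/16\ge2r_+^4$.

In Cases 2 and 3 we have $r_+\le\rho^3$ and $z-y>\rho/4$. By \eqref{det} and (M1), $|f|_x\le r^{-1}$ on $3I$. For $x\in3I_+$, both $|x-y|$ and $|x+\ell-z|$ are at most $4r_+$. So Lemma \ref{crit}(iii) gives
\[
-f'(x),\ f'(x+\ell)\ge\frac{r\rho}8-\frac{4r_+}r\ge\frac{r\rho}{10},\qquad |f(x)|,\ |f(x+\ell)|\le\frac{4r_+}r .
\]
It follows that
\[
f_0''\ge2\Big(\frac{r\rho}{10}\Big)^2-\frac{8r_+}{r^2}\ge2r_+\qquad\text{on }3I_+ .
\]
For $x\in3I_+\setminus\frac12I_+$, the mean value theorem gives $f_0(x)\ge(r\rho/10)^2(r_+/4)^2\ge2r_+^4$. For such $x$, one of the points $x$, $x+\ell$ lies in $(y,z)$ and the other lies outside $[y,z]$. So $\nu(M_0(x))=2p+s$, and \eqref{shape} is proved.

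Let $M_t=M_0+t(M_+-M_0)$ for $0\le t\le1$. By \eqref{det}, \eqref{size} and \eqref{close},
\[
|\det M_t-\det M_0|_x\le2\rho^{39}\le r_+^4\qquad\text{on }3I_+ .
\]
With \eqref{shape}, this gives the two inequalities in (M2) for $M_+$. It also shows that every $M_t$ is invertible on $3I_+\setminus\frac12I_+$. So $\nu(M_+)=p_+$ there.

\subsection{Counting: proof of (M4)}
Apply the first part of Section \ref{elim} with $x=0$, $T=\{n:n\alpha\in2I\}$ and $T_+=\{n:n\alpha\in2I_+\}$. The eliminated blocks are those for which $n\alpha$ lies in
\[
Z=2I\setminus\big(2I_+\cup(2I_++\ell)\big).
\]
Since $\|G\|\,\|W\|<1$, the matrices $D+tW$, $0\le t\le1$, are invertible on any finite union of these blocks. So $J^S$ and $D$ have the same $\nu$ on such a union. By equidistribution of $n\alpha$,
\[
\bn\big((J^S)_{S\setminus S_+}\big)=\int_Z\nu(M(x))\,dx .
\]
In Case 1 the integral equals $p(|2I|-|2I_+|)$. In Cases 2 and 3, the set $Z\cap(y,z)$ is an interval of length $\ell-|2I_+|$, so the integral equals $p(|2I|-2|2I_+|)+s(\ell-|2I_+|)$. In every case it is
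\[
p|2I|-p_+|2I_+|+s\ell .
\]
Now apply \eqref{add} to $X=J^S$ and the subset $S_+$. It shows that $\xi_+$ exists and that
\begin{equation}\label{count}
\xi=s\ell+\xi_+ .
\end{equation}
Since $\ell\equiv j\alpha$, we obtain $N(E)\equiv m\alpha+\xi\equiv m_+\alpha+\xi_+$, which is (M4).

\subsection{The label: proof of (2)}
Suppose that $N(E)\equiv k\alpha$ with $|k|\le r^{-a}$. Then $|k-m|\le2r^{-a}\le L$. By \eqref{xi} and (M1),
\[
|\xi_+|\le8dr_+\le r_+/r .
\]
Put $h=s(k-m)$. By (M4) and \eqref{count}, $h\alpha\equiv s\xi=\ell+s\xi_+$. Hence \eqref{ell} gives
\[
\|y+h\alpha-z\|_\T\le2r_+/r .
\]
In Case 3, where $r_+=\rho^4$, this contradicts \eqref{nonres}. So we are in Case 1 or 2, and $|j|\le L$. Then $|k-m_+|\le2L$, while $\|(k-m_+)\alpha\|_\T\le|\xi_+|\le\rho/r$. By (D1), $m_+=k$. This completes the proof of Theorem \ref{ind}. \qed

\begin{thebibliography}{99}

\bibitem{AJ} A. Avila and S. Jitomirskaya, The Ten Martini Problem, Ann. of Math. 170 (2009), 303--342.

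\bibitem{AYZ} A. Avila, J. You and Q. Zhou, Dry Ten Martini Problem in the non-critical case, arXiv:2306.16254.

\bibitem{AS} J. Avron and B. Simon, Almost periodic Schr\"odinger operators II. The integrated density of states, Duke Math. J. 50 (1983), 369--391.

\bibitem{BF} D. S. Borgnia and M. Faust, The Dry Ten Martini Problem at criticality, arXiv:2112.06869v3.

\bibitem{Bou} J. Bourgain, H\"older regularity of integrated density of states for the almost Mathieu operator in a perturbative regime, Lett. Math. Phys. 51 (2000), 83--118.

\bibitem{CSZ} H. Cao, Y. Shi and Z. Zhang, Quantitative Green's function estimates for lattice quasi-periodic Schr\"odinger operators, arXiv:2209.03808.

\bibitem{DS} F. Delyon and B. Souillard, Remark on the continuity of the density of states of ergodic finite difference operators, Comm. Math. Phys. 94 (1984), 289--291.

\bibitem{El} L. H. Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation, Comm. Math. Phys. 146 (1992), 447--482.

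\bibitem{FV} Y. Forman and T. VandenBoom, Localization and Cantor spectrum for quasiperiodic discrete Schr\"odinger operators with asymmetric, smooth, cosine-like sampling functions, arXiv:2107.05461.

\bibitem{FSW} J. Fr\"ohlich, T. Spencer and P. Wittwer, Localization for a class of one dimensional quasi-periodic Schr\"odinger operators, Comm. Math. Phys. 132 (1990), 5--25.

\bibitem{Ge} L. Ge, The Dry Ten Martini Problem for subcritical Type I operators, arXiv:2609.37438.

\bibitem{GWX} L. Ge, Y. Wang and J. Xu, The Dry Ten Martini Problem for $C^2$ cosine-type quasiperiodic Schr\"odinger operators, arXiv:2503.06918.

\bibitem{Hay} E. V. Haynsworth, Determination of the inertia of a partitioned Hermitian matrix, Linear Algebra Appl. 1 (1968), 73--81.

\bibitem{JM} R. Johnson and J. Moser, The rotation number for almost periodic potentials, Comm. Math. Phys. 84 (1982), 403--438.

\bibitem{LWWZ} X. Li, D. Wang, Z. Wang and Q. Zhou, Acceleration and gap collapse: effective dispersion in quasiperiodic Schr\"odinger operators, arXiv:2611.35528.

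\bibitem{LXZ} X. Li, D. Xu and Q. Zhou, Monotonicity, global symplectification and the stability of Dry Ten Martini Problem, arXiv:2601.02222.

\bibitem{Puig} J. Puig, Cantor spectrum for the almost Mathieu operator, Comm. Math. Phys. 244 (2004), 297--309.

\bibitem{Sinai} Ya. G. Sinai, Anderson localization for one-dimensional difference Schr\"odinger operator with quasiperiodic potential, J. Stat. Phys. 46 (1987), 861--909.

\bibitem{WZ1} Y. Wang and Z. Zhang, Uniform positivity and continuity of Lyapunov exponents for a class of $C^2$ quasiperiodic Schr\"odinger cocycles, J. Funct. Anal. 268 (2015), 2525--2585.

\bibitem{WZ2} Y. Wang and Z. Zhang, Cantor spectrum for a class of $C^2$ quasiperiodic Schr\"odinger operators, Int. Math. Res. Not. 2017, no. 8, 2300--2336.

\end{thebibliography}

\end{document}
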